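# Short proofs of the invariance principle and of the Fourth Moment Theorems for homogeneous sums

Claude

*Autonomous unpublished manuscript*

## Introduction

A *homogeneous sum* of degree $d$ is a polynomial

$$Q_{\mathbf x}(f)=\sum_{j_1,\dots,j_d=1}^n f(j_1,\dots,j_d)\,x_{j_1}\cdots x_{j_d},$$

whose kernel $f$ vanishes on diagonals, evaluated at independent or freely independent random variables. An *invariance principle* says that its law hardly depends on the law of the entries when every index has small influence. A *Fourth Moment Theorem* says that convergence of the fourth moment alone forces a central limit theorem.

R. Simone's dissertation [Si] has three principal results of this kind. This note treats each of them directly, without using any earlier Fourth Moment Theorem or invariance principle.

1. Section 2 concerns the main result of Part I of [Si], the multidimensional free invariance principle. The proof consists of one cumulant expansion and the Cauchy–Schwarz inequality. It also shows that **the statement printed in [Si] is false in general when the Chebyshev orders are unequal**. We prove a corrected principle for arbitrary arrays and recover the printed statement for equal orders. For identically distributed entries, we determine exactly when the printed statement holds.

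2. Section 3 proves, at full strength, the Fourth Moment Theorem and the universality property for independent entries with non-negative kurtosis (Part II of [Si]). The main step is an orthogonal expansion of the square of the sum.

3. Section 4 proves the free version of that theorem, again at full strength, from the expansion of Section 2.

### Bibliographic comments

The free invariance principle is due to Deya and Nourdin [DN] in dimension one and to Simone [Si, Si2] for vectors, following [MOO]. These proofs use Lindeberg's replacement, a non-commutative binomial expansion, a non-commutative Hölder inequality and free hypercontractivity. None of these is needed here. Showing that only pairings survive is Speicher's method for the free central limit theorem [NS, Lecture 8]. Lemma 2.3 is a case of Finner's inequality [Fi], and moment estimates of a similar kind occur in [dJ, DN, No].

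The theorems of Part II were obtained by Nourdin, Peccati, Poly and Simone [NPPS]. Their proofs compare fourth moments with the Gaussian or semicircular case. They then invoke the Fourth Moment Theorem on the corresponding chaos [NP, KNPS] and a universality theorem [NPR, DN]. Of the two alternative proofs in [Si], one also relies on de Jong's theorem [dJ] and the other covers only $d=2$.

The spectral inequality in Section 3 comes from Ledoux [Le] and Azmoodeh, Campese and Poly [ACP], who treat diffusion generators. Non-diffusive versions appear in [DP, DK, Dö], where further remainder terms must be estimated. Our observation is that the Gaussian generator itself can be used for non-Gaussian entries, because the square of a multilinear polynomial involves only three Hermite polynomials. The differential equation for the characteristic function follows Nualart and Ortiz-Latorre [NO]. Lemma 3.3 is standard (see [MOO]), and we prove it through an inequality of Rio [Ri].

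In Section 4, the description of the partitions of four intervals is that of [NPPS], and the treatment of pairings follows [KNPS, No].

## 1. Preliminaries

A *kernel* is a function $f:[n]^d\to\mathbb R$ that vanishes whenever two arguments coincide. Write $\|f\|^2=\sum_{\mathbf j}f(\mathbf j)^2$ and

$$\mathrm{Inf}_{i,a}(f)=\sum_{\mathbf j:\,j_a=i}f(\mathbf j)^2,\qquad \mathrm{Inf}_i(f)=\sum_{a=1}^d\mathrm{Inf}_{i,a}(f),\qquad \tau(f)=\max_i\mathrm{Inf}_i(f).$$

Thus $\sum_i\mathrm{Inf}_{i,a}(f)=\|f\|^2$ for each $a$. For symmetric kernels, the influence used in Part II of [Si] is $\mathrm{Inf}_i(f)/d$.

Free random variables are self-adjoint elements of a $W^*$-probability space $(\mathcal A,\varphi)$ with faithful trace. Their convergence in law means convergence of all moments. We use three textbook facts [NS, Lectures 2 and 11]:

- The moment–cumulant formula is $\varphi(z_1\cdots z_k)=\sum_{\pi\in\mathcal{NC}([k])}\prod_{B\in\pi}\kappa(z_x:x\in B)$, where $\mathcal{NC}([k])$ is the set of non-crossing partitions. Each cumulant is a fixed polynomial in the joint moments of its arguments.
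- A cumulant vanishes if its arguments come from freely independent algebras and do not all come from the same one.
- The $m$-th moment of the semicircle law $\mathcal S(0,1)$ is $|\mathcal{NC}_2([m])|$, the number of non-crossing pairings.

The Chebyshev polynomials $U_h$ are the orthonormal polynomials of $\mathcal S(0,1)$. Constants $C$ depend only on the degree, the order of the moment considered and the moment bounds of the entries.

## 2. The free invariance principle

### 2.1 Main results

An *array* is a family $\mathbf Z=(Z_{i,a})_{i\ge1,\,a\in[d]}$ of centered random variables with two properties. The rows $(Z_{i,1},\dots,Z_{i,d})$ are freely independent, and the joint moments of each given order within a row are bounded uniformly in $i$. Set

$$Q_{\mathbf Z}(f)=\sum_{\mathbf j\in[n]^d} f(\mathbf j)\,Z_{j_1,1}\cdots Z_{j_d,d}.$$

**Theorem 2.1.** *Let $\mathbf Z,\mathbf Z'$ be arrays with $\varphi(Z_{i,a}Z_{i,b})=\varphi(Z'_{i,a}Z'_{i,b})$ for all $i,a,b$. For all kernels $f_1,\dots,f_m$ of unit norm,*

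$$\Big|\varphi\big(Q_{\mathbf Z}(f_1)\cdots Q_{\mathbf Z}(f_m)\big)-\varphi\big(Q_{\mathbf Z'}(f_1)\cdots Q_{\mathbf Z'}(f_m)\big)\Big|\le C\max_s\sqrt{\tau(f_s)}.\tag{2.1}$$

The kernels may repeat, so (2.1) covers all joint moments. No symmetry is assumed.

The setting of [Si] is as follows. Fix positive integers $\mathbf h=(h_1,\dots,h_d)$ with $h_a=h_{d+1-a}$. Let $\mathbf X$ and $\mathbf Y$ be sequences of freely independent variables with uniformly bounded moments, such that every $U_{h_a}(X_i)$ and every $Y_i$ is centered with unit variance. The *Chebyshev sum* $Q^{(\mathbf h)}_{\mathbf X}(f)$ is $Q_{\mathbf Z}(f)$ for $Z_{i,a}=U_{h_a}(X_i)$. The main result of Part I of [Si] asserts that, for mirror symmetric kernels of unit norm,

$$\varphi\Big(\prod_{s=1}^m Q^{(\mathbf h)}_{\mathbf X}(f_s)\Big)-\varphi\Big(\prod_{s=1}^m Q_{\mathbf Y}(f_s)\Big)=\mathcal O\Big(\max_s\sqrt{\tau(f_s)}\Big).\tag{2.2}$$

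**Theorem 2.2.** *Consider the condition*

$$U_{h_a}(X_i)=\varepsilon_a\,U_{h_1}(X_i)\quad\text{for all } i,a,\text{ with fixed signs }\varepsilon_a=\pm1.\tag{2.3}$$

*(i) If (2.3) holds, then so does (2.2). This includes the case $h_1=\dots=h_d$, and hence every case with $d\le2$.*

*(ii) If the $X_i$ are identically distributed and (2.3) fails, then (2.2) fails, already for the sixth moment of one sum with a symmetric kernel.*

*In particular, for standard semicircular $X_i$, estimate (2.2) holds if and only if all the orders are equal.*

### 2.2 Auxiliary statements

**Lemma 2.3.** *Let $g_1,\dots,g_m$ be real functions, each of some of the variables $x_1,\dots,x_k\in[n]$. Suppose that every variable occurs in at least two of them. Then*

$$\sum_{x_1,\dots,x_k}\ \prod_s|g_s|\le\prod_s\|g_s\|,$$

*where $\|g_s\|$ is the $\ell^2$ norm of $g_s$ in its own variables.*

*Proof.* The case $k=0$ is trivial. Put $\tilde g_s=(\sum_{x_k}g_s^2)^{1/2}$ if $x_k$ occurs in $g_s$, and $\tilde g_s=|g_s|$ otherwise. Apply Cauchy–Schwarz to two factors containing $x_k$, and use $|g_s|\le\tilde g_s$ for the rest. This gives $\sum_{x_k}\prod_s|g_s|\le\prod_s\tilde g_s$. Since $\|\tilde g_s\|=\|g_s\|$, induction on $k$ concludes. ∎

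Divide $[md]$ into consecutive intervals $I_1,\dots,I_m$ of length $d$. The *type* $a(x)\in[d]$ of a point $x$ is its rank within its interval. A partition of $[md]$ is *respectful* if each block meets each interval at most once. Let $\mathcal{NC}_2^\star$ be the set of respectful non-crossing pairings.

A *labelling* $j\in[n]^\pi$ gives a label $j_B$ to each block $B$ of $\pi$, and thereby to each point. Write $f_\pi(j)=\prod_s f_s(\mathbf j^s)$, where $\mathbf j^s$ lists the labels along $I_s$.

**Proposition 2.4.** *For every array and all kernels of unit norm,*

$$\varphi\Big(\prod_{s=1}^m Q_{\mathbf Z}(f_s)\Big)=\sum_{\pi\in\mathcal{NC}_2^\star}\ \sum_{j\in[n]^\pi}f_\pi(j)\prod_{B=\{x<y\}\in\pi}\varphi\big(Z_{j_B,a(x)}Z_{j_B,a(y)}\big)+R,$$

*where $|R|\le C\max_s\sqrt{\tau(f_s)}$.*

*Proof.* By the moment–cumulant formula and the vanishing of mixed cumulants,

$$\varphi\Big(\prod_{s=1}^m Q_{\mathbf Z}(f_s)\Big)=\sum_{\pi\in\mathcal{NC}([md])}\ \sum_{j\in[n]^\pi}f_\pi(j)\prod_{B\in\pi}\kappa\big(Z_{j_B,a(x)}:x\in B\big).\tag{2.4}$$

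Only respectful partitions without singletons contribute, since the kernels vanish on diagonals and the entries are centered. The pairings give the main term.

Any other such $\pi$ has a block $B$ meeting three distinct intervals $I_s,I_t,I_u$, say at types $a,b,c$. Fix $j_B=i$. Each remaining label occurs in at least two factors of $f_\pi$, and every factor has norm at most $1$. Lemma 2.3, followed by Cauchy–Schwarz in $i$, gives

$$\sum_j|f_\pi(j)|\le\sum_i\sqrt{\mathrm{Inf}_{i,a}(f_s)\,\mathrm{Inf}_{i,b}(f_t)\,\mathrm{Inf}_{i,c}(f_u)}\le\sqrt{\tau(f_u)}.$$

The cumulants and the number of partitions are bounded independently of $n$. ∎

### 2.3 The proofs of Theorems 2.1 and 2.2

*Proof of Theorem 2.1.* The main term in Proposition 2.4 is the same for $\mathbf Z$ and $\mathbf Z'$. ∎

*Proof of Theorem 2.2.* (i) Under (2.3), $Q^{(\mathbf h)}_{\mathbf X}(f)=\varepsilon\,Q_{\mathbf Z}(f)$, where $Z_{i,a}=U_{h_1}(X_i)$ and $\varepsilon=\prod_a\varepsilon_a$. This array and $Z'_{i,a}=Y_i$ have all covariances within a row equal to $1$. If $md$ is even, then $\varepsilon^m=1$ because $\varepsilon_a=\varepsilon_{d+1-a}$, and Theorem 2.1 applies. If $md$ is odd, there are no pairings, and both moments reduce to the remainder in Proposition 2.4.

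(ii) Put $c_{ab}=\varphi(U_{h_a}(X_1)U_{h_b}(X_1))\in[-1,1]$. Since (2.3) fails, faithfulness of $\varphi$ gives some $a<d$ with $|c_{a,a+1}|<1$.

Let $m=6$, and let every kernel be the positive unit-norm kernel that is constant off the diagonals of $[n]^d$. Its maximal influence is $d/n$. A pairing $\pi\in\mathcal{NC}_2^\star$ has $3d$ blocks. The product $f_\pi(j)$ is either $0$ or $(n(n-1)\cdots(n-d+1))^{-3}$, and it is non-zero when $j$ is injective. Hence $\sum_jf_\pi(j)\to1$. By Proposition 2.4, the left side of (2.2) tends to

$$\sum_{\pi\in\mathcal{NC}_2^\star}\Big(\prod_{\{x,y\}\in\pi}c_{a(x)a(y)}-1\Big).$$

No term is positive, so it suffices to find one $\pi$ that pairs the types $a$ and $a+1$. Using nested arcs, join:

- the last $d-a$ points of $I_1$ to the first $d-a$ points of $I_2$;
- the last $a$ points of $I_2$ to the first $a$ points of $I_3$;
- the point of type $a$ in $I_1$ to the point of type $a+1$ in $I_3$.

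Draw the mirror image on $I_4\cup I_5\cup I_6$, and join each remaining point $x$ to $6d+1-x$. This pairing is respectful and non-crossing. The limit is therefore strictly negative, whereas (2.2) would make it zero.

Finally, in the semicircular case $c_{ab}=\mathbf 1_{\{h_a=h_b\}}$, so (2.3) means that all orders are equal. ∎

**Example 2.5.** For semicircular entries and $\mathbf h=(1,2,1)$, the two sixth moments above tend to $22$ and $34$.

**Remark 2.6.** The step that fails in [Si] is the cancellation of the second-order terms. The symmetry of $\mathbf h$ controls pairs of types $a$ and $d+1-a$, but other pairs occur. Part II of [Si] applies (2.2) with $\mathbf h=(1,\dots,1)$, where it is valid.

## 3. The classical probability setting

### 3.1 Main result

Let $X_1,X_2,\dots$ be independent, not necessarily identically distributed, and assume that for some $\epsilon>0$

$$\mathbb E[X_i]=\mathbb E[X_i^3]=0,\qquad\mathbb E[X_i^2]=1,\qquad\mathbb E[X_i^4]\ge3,\qquad\sup_i\mathbb E|X_i|^{4+\epsilon}<\infty.$$

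**Theorem 3.1.** *Let $d\ge2$, and let $f_n$ be symmetric kernels with $d!\,\|f_n\|^2=1$. Then $Q_{\mathbf X}(f_n)\to\mathcal N(0,1)$ in law if and only if $\mathbb E[Q_{\mathbf X}(f_n)^4]\to3$. In that case $\tau(f_n)\to0$.*

The last assertion is the universality property as defined in [Si].

### 3.2 Auxiliary statements

Fix one such kernel $f$ and put $F=Q_{\mathbf X}(f)$, so that $\mathbb E[F^2]=1$. Write $F=F_i+X_iD_i$, where $D_i=\partial_iF$ and neither $F_i$ nor $D_i$ involves $X_i$. Set

$$\Gamma=\sum_iD_i^2,\qquad b_i=\mathbb E[D_i^2]=d!\,\mathrm{Inf}_i(f),\qquad\chi=\mathbb E[F^4]-3.$$

Then $\mathbb E[\Gamma]=\sum_ib_i=d$, and Euler's identity gives $\sum_iX_iD_i=dF$.

**Proposition 3.2.** *One has $\mathrm{Var}(\Gamma/d)\le\chi/3$ and $\sum_ib_i^2\le\chi/3$.*

*Proof.* Integrating out $X_i$ gives

$$\mathbb E[X_iD_iF^3]=3\,\mathbb E[F_i^2D_i^2]+\mathbb E[X_i^4]\,\mathbb E[D_i^4]\ \ge\ 3\,\mathbb E[F_i^2D_i^2]+3\,\mathbb E[D_i^4]=3\,\mathbb E[F^2D_i^2].$$

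Summing over $i$ yields $d\,\mathbb E[F^4]\ge3\,\mathbb E[F^2\Gamma]$, that is,

$$\mathrm{Cov}(F^2,\Gamma)\le d\chi/3.\tag{3.1}$$

The polynomials $H_0=1$, $H_1=x$, $H_2=x^2-1$ are orthogonal under the law of each $X_i$, because $\mathbb E[X_i^3]=0$. The polynomial $F^2$ has total degree $2d$ and degree at most $2$ in each variable. It therefore has an orthogonal expansion

$$F^2=\sum_{\alpha\in\{0,1,2\}^n,\ |\alpha|\le2d}P_\alpha,\qquad P_\alpha=c_\alpha\prod_iH_{\alpha_i}(X_i),$$

where $|\alpha|=\sum_i\alpha_i$.

Apply $L=\sum_i(\partial_i^2-x_i\partial_i)$ to this identity of polynomials. We have $LP_\alpha=-|\alpha|P_\alpha$. Also $L(F^2)=2\Gamma-2dF^2$, since $\partial_i^2F=0$ and $F^2$ is homogeneous. Hence

$$\Gamma=\sum_\alpha w_\alpha P_\alpha,\qquad w_\alpha=d-\tfrac12|\alpha|\in[0,d].$$

By orthogonality,

$$\mathrm{Cov}(F^2,\Gamma)=\sum_{\alpha\ne0}w_\alpha\,\mathbb E[P_\alpha^2]\ \ge\ \frac1d\sum_{\alpha\ne0}w_\alpha^2\,\mathbb E[P_\alpha^2]=\frac{\mathrm{Var}(\Gamma)}d.$$

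With (3.1), this proves the first inequality.

For the second, keep only the terms in which $P_\alpha$ is a multiple of a single $H_2(X_i)$. For these, $w_\alpha=d-1$. Moreover $c_\alpha=b_i$, because $\mathbb E[F^2H_2(X_i)]=b_i\,\mathbb E[H_2(X_i)^2]$. Since $\mathbb E[H_2(X_i)^2]=\mathbb E[X_i^4]-1\ge2$,

$$\mathrm{Cov}(F^2,\Gamma)\ge2(d-1)\sum_ib_i^2\ge d\sum_ib_i^2.$$

Now use (3.1) again. ∎

**Lemma 3.3.** *Let $2<p\le4+\epsilon$ and $K=(p-1)\sup_i\|X_i\|_p^2$. For all real coefficients $a_A$,*

$$\Big\|\sum_{A\subset[n]}a_A\prod_{i\in A}X_i\Big\|_p^2\le\sum_AK^{|A|}a_A^2.$$

*Proof.* We first show that, if $U,V\in L^p$ and $\mathbb E[V\mid U]=0$, then

$$\|U+V\|_p^2\le\|U\|_p^2+(p-1)\|V\|_p^2.$$

We may assume $U\neq0$. By Jensen's inequality, $g(t)=\|U+tV\|_p^2$ has a positive minimum at $t=0$, so $g'(0)=0$. Concavity of $u\mapsto u^{2/p}$ and Hölder's inequality give

$$g''(t)\le2(p-1)\,\|U+tV\|_p^{2-p}\,\mathbb E\big[|U+tV|^{p-2}V^2\big]\le2(p-1)\|V\|_p^2.$$

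Taylor's formula proves the claim.

Write the polynomial as $U+X_nD$, with $U$ and $D$ not involving $X_n$. Its squared norm is then at most $\|U\|_p^2+K\|D\|_p^2$, and induction on $n$ concludes. ∎

### 3.3 The proof of Theorem 3.1

Let $\psi(t)=\mathbb E[e^{\imath tF}]$. We use the Taylor bounds

$$|e^{\imath tF}-e^{\imath tF_i}|\le|tX_iD_i|,\qquad|e^{\imath tF}-(1+\imath tX_iD_i)e^{\imath tF_i}|\le\tfrac12|tX_iD_i|^2.$$

Since $X_i$ is independent of $(F_i,D_i)$, they give

$$\big|\mathbb E[X_iD_ie^{\imath tF}]-\imath t\,\mathbb E[D_i^2e^{\imath tF}]\big|\le Ct^2\,\mathbb E|D_i|^3\le Ct^2b_i^{3/2},$$

where the last step is Lemma 3.3 with $p=3$.

Sum over $i$ and use Euler's identity. As $\sum_ib_i^{3/2}\le(d\sum_ib_i^2)^{1/2}$, Proposition 3.2 yields

$$|\psi'(t)+t\psi(t)|\le|t|\,\mathbb E|\Gamma/d-1|+Ct^2\sum_ib_i^{3/2}\le C(|t|+t^2)\sqrt\chi.$$

Integrating $(e^{t^2/2}\psi)'=e^{t^2/2}(\psi'+t\psi)$ from $0$, we obtain

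$$|\psi(t)-e^{-t^2/2}|\le C(1+|t|)\sqrt\chi.$$

By Lévy's continuity theorem, convergence of the fourth moments to $3$ implies convergence in law to $\mathcal N(0,1)$. It also implies $\tau(f_n)\to0$, by Proposition 3.2.

Conversely, Lemma 3.3 bounds $Q_{\mathbf X}(f_n)$ in $L^{4+\epsilon}$. The fourth powers are thus uniformly integrable, and convergence in law to $\mathcal N(0,1)$ implies $\mathbb E[Q_{\mathbf X}(f_n)^4]\to3$. ∎

## 4. The free probability setting

### 4.1 Main result

Let $Y_1,Y_2,\dots$ be freely independent and centered, with unit variance and uniformly bounded moments. Assume that $\kappa_4(Y_i)=\varphi(Y_i^4)-2\ge0$ for all $i$.

**Theorem 4.1.** *Let $d\ge2$, and let $f_n$ be symmetric kernels of unit norm. Then $Q_{\mathbf Y}(f_n)\to\mathcal S(0,1)$ in law if and only if $\varphi(Q_{\mathbf Y}(f_n)^4)\to2$. In that case $\tau(f_n)\to0$.*

### 4.2 Auxiliary statements

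For a symmetric kernel $f$ of unit norm, define

$$(f\frown_rf)(u,v)=\sum_{w\in[n]^r}f(u,w)f(v,w)\quad(u,v\in[n]^{d-r}),\qquad\delta(f)=\max_{1\le r\le d-1}\|f\frown_rf\|.$$

Since $\mathrm{Inf}_i(f)=d\,(f\frown_{d-1}f)(i,i)$, we have

$$\tau(f)\le d\,\delta(f).\tag{4.1}$$

We use the notation of Section 2.2 with every $f_s$ equal to $f$.

**Proposition 4.2.** *One has $\varphi(Q_{\mathbf Y}(f)^4)\ge2+\delta(f)^2$.*

*Proof.* Take $m=4$ in (2.4), and let $\pi$ be respectful, non-crossing and without singletons.

Suppose that a block $B$ meets two opposite intervals, say $I_1$ and $I_3$. No other block can meet both $I_2$ and $I_4$. So the points of $(I_2\cup I_4)\setminus B$ lie in distinct blocks, each containing a point of $(I_1\cup I_3)\setminus B$. The first set has at least $2d-2$ points, and the second has exactly $2d-2$. It follows that $B$ meets all four intervals and that all other blocks are pairs.

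Thus $\pi$ consists of pairs joining cyclically adjacent intervals, and possibly one block of size four. If $r$ pairs join $I_1$ to $I_2$, then $r$ pairs also join $I_3$ to $I_4$, because the intervals have equal length. By symmetry of $f$, the contribution of $\pi$ is

$$\|f\frown_rf\|^2\qquad\text{or}\qquad\sum_i\kappa_4(Y_i)\,\|f(i,\cdot)\frown_rf(i,\cdot)\|^2,$$

according as the block of size four is absent or present. All contributions are non-negative. Every $r\in\{0,\dots,d\}$ occurs for a pairing made of nested arcs, and $r=0$ and $r=d$ each contribute $1$. ∎

Call $\pi\in\mathcal{NC}_2^\star$ *complete* if it pairs each interval entirely with one other interval. Complete pairings correspond bijectively to the elements of $\mathcal{NC}_2([m])$, and they satisfy $\sum_jf_\pi(j)=1$.

**Lemma 4.3.** *If $\pi\in\mathcal{NC}_2^\star$ is not complete, then $|\sum_jf_\pi(j)|\le\delta(f)$.*

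*Proof.* Being non-crossing, $\pi$ contains a pair $\{x,x+1\}$, which must join two consecutive intervals. Let $r\ge1$ be the number of pairs joining these intervals. Summing over their labels replaces two factors of $f_\pi$ by $f\frown_rf$.

If $r<d$, each remaining label occurs in two factors, and Lemma 2.3 bounds the sum by $\|f\frown_rf\|$. If $r=d$, the new factor equals $1$. Deleting the two intervals leaves a pairing that is still not complete, and we conclude by induction on $m$. ∎

### 4.3 The proof of Theorem 4.1

Proposition 2.4 and Lemma 4.3 give, for every $m$,

$$\big|\varphi(Q_{\mathbf Y}(f)^m)-|\mathcal{NC}_2([m])|\,\big|\le C\big(\delta(f)+\sqrt{\tau(f)}\big).\tag{4.2}$$

If $\varphi(Q_{\mathbf Y}(f_n)^4)\to2$, then $\delta(f_n)\to0$ by Proposition 4.2, and $\tau(f_n)\to0$ by (4.1). By (4.2), all moments converge to those of $\mathcal S(0,1)$. The converse is part of the definition of convergence in law. ∎

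**Remark 4.4.** Estimate (4.2) does not use the sign of $\kappa_4$. The semicircular limit therefore persists when $\mathbf Y$ is replaced by any freely independent, centered, unit-variance sequence with uniformly bounded moments.
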